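\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsfonts}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\h}{{\mathcal H}}
\newcommand{\eps}{\varepsilon}
\newcommand{\const}{\mathrm{const}}
\DeclareMathOperator{\area}{area}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\newtheorem{thm}{{\bf Theorem}}[section]
\newtheorem{lem}[thm]{{\bf Lemma}}
\newtheorem{prop}[thm]{{\bf Proposition}}
\newtheorem{cor}[thm]{{\bf Corollary}}
\theoremstyle{definition}
\newtheorem{exm}[thm]{Example}
\newtheorem{ques}{Question}
\numberwithin{equation}{section}

\begin{document}
\title[Local spectra of bilateral weighted shifts]{ON THE LOCAL SPECTRA OF BILATERAL WEIGHTED SHIFTS AND DUNFORD'S CONDITION $(C)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For every bilateral weighted shift whose spectrum is a circle, we compute from the weights how short a local spectrum can be, and we characterize Dunford's condition $(C)$. As an application, we obtain a Hilbert space operator which fails $(C)$ although all its higher powers satisfy it.
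\end{abstract}

\maketitle

\section{Introduction}

The spectrum of a weighted shift can be read off from its weights; the standard reference is Shields' survey \cite{shi}. Local spectra are more elusive. For shifts they were considered in the monograph of Laursen and Neumann \cite{ln}, and then by Bourhim \cite{bo} and by Miller, Miller and Neumann \cite{mmn}. Two aims of this work are to find the local spectra from the weights and to decide which shifts satisfy Dunford's condition $(C)$.

The tests for $(C)$ given in \cite{bo} compare various spectral radii. For bilateral shifts whose weights have limiting geometric means at both ends, they decide every case but one, namely that of a circular spectrum. All the radii then coincide, and it is asked in subsection 4.2 of \cite{bo} whether $(C)$ is automatic. Two opposite mechanisms are known to produce $(C)$ in this case. Growth conditions such as $\sum_{n\in\Z}\log\|S^n\|/(1+n^2)<\infty$ make the shift $S$ decomposable \cite{cf}, and related conditions give Bishop's property $(\beta)$ \cite{mmn}. At the other extreme, Atzmon and Sodin \cite{as} found oscillating weights for which every non-zero vector has the whole circle as its local spectrum.

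In this paper we settle the circular case with no further assumption on the weights $(\omega_n)_{n\in\Z}$. Everything is governed by the harmonic conjugate of $\log\omega_n$. From it we define a number $\theta(S)\in[0,\infty]$, and we prove that $2\theta(S)$ is the critical length for a proper arc to contain the local spectrum of a non-zero vector (theorem \ref{main1}). This is a theorem of Beurling--Malliavin type in which the logarithm of the weight may change sign and its logarithmic integral may diverge. We then give a necessary and sufficient condition for $(C)$ (theorem \ref{main2}). The answers are simplest when $\log\omega_n=o(1/\log|n|)$. If
\begin{equation}\label{dN}
d_N:=\frac1\pi\sum_{n=1}^N\frac1n\log\frac{\omega_n}{\omega_{-n}},
\end{equation}
then $\theta(S)=\limsup_{p\to\infty}\sup_{q\ge p}(d_q-d_p)$, and $S$ satisfies $(C)$ if and only if either $\theta(S)\ge\pi$ or $(d_N)$ is bounded.

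It follows that $(C)$ is not automatic. It also follows that there is a third kind of shift with $(C)$, whose proper local spectra are finite unions of arcs with lengths bounded below. Moreover, $(C)$ does not pass from $T^2$ to $T$. The single-valued extension property, property $(\beta)$ and decomposability all pass from $f(T)$ back to $T$ when $f$ is nowhere locally constant (theorem 3.3.9 of \cite{ln}); as far as we know, the corresponding question for $(C)$ was open. Finally, we disprove a conjecture of \cite{bo} on shifts whose spectrum is an annulus. We do not characterize $(C)$ for all such shifts.

Several of our tools have classical sources. Entire functions were used to study shifts by Domar \cite{do} and by Atzmon and Sodin \cite{as}. The use of sub- and superharmonic envelopes in the multiplier problem of Beurling and Malliavin \cite{bm} is due to Koosis \cite{ko}. The idea of enlarging a Lipschitz weight on a sparse set in order to control a Hilbert transform comes from Nazarov's lemma in \cite{mnh}. Lemma \ref{weak} is a form of the estimates of Beurling \cite{be}, Dahlberg \cite{da} and Sj\"ogren \cite{sj}.

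Throughout, $(\omega_n)_{n\in\Z}$ is a bounded positive sequence, $\beta_0=1$ and $\beta_{n+1}=\omega_n\beta_n$. We realize the shift with these weights as $(Sx)_n=x_{n-1}$ on the space $\h$ of sequences with $\|x\|^2=\sum|x_n|^2\beta_n^2<\infty$. Except in example \ref{annulus}, we assume that $\sigma(S)$ is the unit circle $\T$; any other circle is reduced to this one by scaling.

The {\it local spectrum} $\sigma_S(x)$ is the complement of the largest open set on which $(S-\lambda)\widetilde x(\lambda)=x$ has an analytic solution $\widetilde x$. This solution is unique, and $\sigma_S(x)\neq\emptyset$ for $x\ne0$. We put $\h_S(F)=\{x:\sigma_S(x)\subset F\}$. {\it Dunford's condition} $(C)$ says that $\h_S(F)$ is closed for every closed set $F$. The shift has {\it fat local spectra} if $\sigma_S(x)=\sigma(S)$ for all $x\neq0$; this clearly implies $(C)$. For $0\le a<\pi$, let $\Gamma_a=\{e^{i\alpha}:|\alpha|\le a\}$.

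We always write $z=t+iy$, and $\Pi$ is the upper half-plane. The letter $C$ and the symbol $O(\cdot)$ refer to absolute constants, unless we are describing growth at infinity. By ``$\const$'' we mean a number which may depend on the objects already fixed, but not on the running variable. The following known facts will be used.
\begin{itemize}
\item[$(R_1)$] If $|\alpha|=1$, the unitary map $(x_n)\mapsto(\alpha^nx_n)$ multiplies every local spectrum by $\bar\alpha$.
\item[$(R_2)$] If $F$ and $\h_S(F)$ are closed, then $\sigma(S|\h_S(F))\subset F$. If $\sigma_S(x)$ is the disjoint union of compact sets $F_1,F_2$, then $x$ is a sum of two vectors with local spectra $F_1$ and $F_2$ (propositions 1.2.20 and 1.2.16 of \cite{ln}).
\item[$(R_3)$] (Carlson; see \cite{boas}.) If $f$ is entire, $|f(z)|\le\const\cdot e^{c|t|+a|y|}$ with $a<\pi$, and $f=0$ on $\Z$, then $f=0$.
\item[$(R_4)$] (H\"ormander; section 4.4 of \cite{ho}.) If $u$ is subharmonic and $\Lambda$-Lipschitz on $\C$, and $z_0\in\C$, then there is an entire $f$ with $f(z_0)=e^{u(z_0)}$ and $|f(z)|\le C_\Lambda(1+|z-z_0|)^3e^{u(z)}$.
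\end{itemize}

\section{Preliminaries}

This section contains the potential theory that we need; no operator appears in it.

Let $\ell$ be a bounded measurable real function on $\R$, and let $\varphi$ be a primitive of $\ell$. A {\it conjugate function} of $\ell$ is a function on $\Pi$ which differs by a constant from
\begin{equation}\label{s}
s(z)=\frac1\pi\int_\R\Big(\frac{t-\tau}{|z-\tau|^2}+\frac{\tau}{1+\tau^2}\Big)\ell(\tau)\,d\tau .
\end{equation}
It is the imaginary part of an analytic function $g$ whose real part is the Poisson integral of $\ell$, and $g'(z)=-\frac i\pi\int\ell(\tau)(z-\tau)^{-2}d\tau$. The function
$$h(z)=-\varphi(t)+\int_0^ys(t+iv)\,dv$$
is the real part of a primitive of $-g$. It is harmonic in $\Pi$ and continuous on $\overline\Pi$. If $|\ell|\le\eta$, then
\begin{equation}\label{basic}
y|\nabla s|\le\eta,\qquad|\partial_th|\le\eta,\qquad|h(z)+\varphi(t)-ys(z)|\le\eta y .
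\end{equation}

For $z\in\Pi$ and $E\subset\Pi$, we set
$$\nu_z(E)=\iint_E\frac{dA(w)}{|w-\bar z|^2},\qquad\nu=\nu_i,$$
where $dA$ is area measure. We call $E$ {\it short} if $\nu(E)<\infty$. Horizontal strips are short, and $\nu_z(\{\im w\le y\})\le\pi$. We also write $A(r,R)=\{z\in\Pi:r\le|z|<R\}$, and we let $E^*$ be the union of the open discs $D(w,\frac12\im w)$, $w\in E$.

To {\it normalize at} $z_0=t_0+iy_0\in\Pi$ means to compose $\ell$ and $s$ with $z\mapsto t_0+y_0z$, and to do the same with $\varphi$, $h$ and any sub- or superharmonic function under discussion, dividing the latter functions by $y_0$. This preserves all the above relations and turns $\nu_{z_0}$ into $\nu$.

For $z\in\Pi$, let
$$k(z,w)=\frac1{2\im w}\log\Big|\frac{z-\bar w}{z-w}\Big|\quad(w\in\Pi),\qquad k(z,w)=\frac y{|z-w|^2}\quad(w\in\R),$$
and put $q_R(w)=\min(R^{-2},|w|^{-2})$. Direct computation gives
\begin{gather}
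\frac y{|z-\bar w|^2}\le k(z,w)\le\frac y{|z-w|^2},\qquad
\int_\R k(t+iy,w)\,dt=\pi\min\Big(1,\frac y{\im w}\Big),\label{k1}\\
\frac2{\pi R}\int_0^\pi k(Re^{i\alpha},w)\sin\alpha\,d\alpha=q_R(w).\label{k2}
\end{gather}

\begin{lem}\label{weak}
Let $\mu$ be a finite positive measure on $\overline\Pi$, and let $v=\int k(\cdot,w)\,d\mu(w)$. Then $\area\{v>\lambda y\}\le4\pi\|\mu\|/\lambda$ for all $\lambda>0$.
\end{lem}
\begin{proof}
The function $v_1=\min(v,\lambda y)$ is non-negative and superharmonic. It vanishes on $\R$, and its integrals over horizontal lines are at most $\pi\|\mu\|$. By the Riesz representation and (\ref{k1}), $v_1=\int k\,d\mu_1$ for a measure $\mu_1$ on $\Pi$ with $\|\mu_1\|\le\|\mu\|$. Since $-\Delta v_1=\pi\mu_1/y$, the energy of this Green potential is
$$\iint|\nabla v_1|^2dA=\pi\int\frac{v_1}{y}\,d\mu_1\le\pi\lambda\|\mu\|.$$
Hardy's inequality on vertical lines gives $\iint v_1^2y^{-2}dA\le4\pi\lambda\|\mu\|$, and the integrand equals $\lambda^2$ on $\{v>\lambda y\}$.
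\end{proof}

The next lemma says that a superharmonic function is close to $-m(|z|)y$, for a non-decreasing function $m$, outside a set controlled by the growth of $m$.

\begin{lem}\label{radial}
Let $\mu$ be a locally finite positive measure on $\overline\Pi$ with $\mu\{|w|\le R\}=O(R^2)$ as $R\to\infty$. Let $c\in\R$, and set
\begin{equation}\label{V}
V(z)=\int\big(k(z,w)-yq_1(w)\big)d\mu(w)+cy,\qquad m(R)=\int(q_1-q_R)\,d\mu-c .
\end{equation}
Then $m$ is non-decreasing, $D:=\sup_{R\ge1}(m(2R)-m(R))$ is finite, and
\begin{equation}\label{mean}
m(R)=-\frac2{\pi R}\int_0^\pi V(Re^{i\alpha})\sin\alpha\,d\alpha .
\end{equation}
For $0<\eps<1$, let $B_\eps$ be the set of $z\in\Pi$, $|z|\ge1$, such that
$$|V(\zeta)+m(|z|)\im\zeta|>\eps\im\zeta\quad\text{for }\zeta=z\text{ or for }\zeta=z+iy.$$
Then $\nu(B_\eps\cap A(r,R))\le C\eps^{-1}(D+m(R)-m(r))$ for $1\le r<R$.
\end{lem}
\begin{proof}
We have $V(\zeta)+m(R)\im\zeta=\int(k(\zeta,w)-q_R(w)\im\zeta)\,d\mu(w)$, so (\ref{mean}) follows from (\ref{k2}). Put $\delta_R=\int\min(R^{-2},R|w|^{-3})\,d\mu$. The definition of $m$ shows that
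$$\tfrac34R^{-2}\mu\{|w|\le R\}\le m(2R)-m(R)\le C\delta_R.$$
Hence $D<\infty$, and
\begin{equation}\label{delta}
\delta_R\le C\sum_{j\ge0}2^{-j}\big(m(2^{j+1}R)-m(2^jR)\big).
\end{equation}
Let $z\in A(R,2R)$ and $\zeta\in\{z,z+iy\}$. For $|w|>8R$, (\ref{k1}) gives $k(\zeta,w)-q_R(w)\im\zeta=O(R|w|^{-3}\im\zeta)$. Therefore
$$V(\zeta)+m(|z|)\im\zeta=\int_{|w|\le8R}k(\zeta,w)\,d\mu(w)+O(\delta_R\im\zeta),$$
and the last integral involves a mass at most $CR^2\delta_R$. If $\delta_R\le\eps/C$, lemma \ref{weak} yields $\area(B_\eps\cap A(R,2R))\le CR^2\delta_R/\eps$. If $\delta_R>\eps/C$, this bound is trivial. Now divide by $R^2$, sum over dyadic annuli and use (\ref{delta}).
\end{proof}

The main construction goes in the opposite direction: it produces a subharmonic function from $m$ and an exceptional set.

\begin{prop}\label{build}
There is an absolute constant $C_0\geq 3$ with the following property. Let $K\ge1$, $0<\eps<1$ and $|\ell|\le\eta\le\eps/(C_0K)$. Let $m$ be a function on $[1,\infty)$ and let $E\subset\{1\le y\le|t|/8\}$. Assume that, for $1\le r<R$,
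$$0\le m(R)-m(r)\le\eps\log\frac Rr,\qquad\nu(E^*\cap A(r,R))\le K(1+m(R)-m(r)),$$
and that $s(z)+m(|z|)\ge0$ whenever $y\ge1$ and $z\notin E$. Then there is a continuous subharmonic function $u$ on $\C$, with $u\le-\varphi$ on $\R$, such that:
\begin{itemize}
\item[$(a)$] $u(iy)+\varphi(0)\ge y\,(s(iy)+m(y)-\eps)$ for $y\ge1$.
\item[$(b)$] If $s(z)+m(|z|)\le a$ whenever $y\ge1$, $z\notin E$ and $|z|$ is large, then $u(z)\le-\varphi(t)+(a+C\eps)|y|+\const$ on $\C$.
\end{itemize}
\end{prop}
\begin{proof}
{\it Step 1: a Lipschitz graph above $E$.} For $F\subset\{1\le y\le|t|/8\}$, put
$$\gamma_F(t)=\sup_{w\in F}\,(2\im w-|t-\re w|)_+,$$
with $\gamma_\emptyset=0$. This function is $1$-Lipschitz and at most $|t|/4$. The region under its graph is covered by the discs $D(w,3\im w)$, $w\in F$, so Vitali's covering lemma gives $\int\gamma_F\le C\area(F^*)$. Let $F_j=F\cap A(2^j,2^{j+1})$. Then $\gamma_{F_j}$ is supported in $2^{j-1}\le|t|\le2^{j+2}$, and $F_j^*\subset A(2^{j-1},2^{j+2})$. Fix $1\le r<R$ and write $I(\gamma)=\int_{r<|t|<R}\gamma(t)t^{-2}dt$. We obtain
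\begin{equation}\label{tent}
I(\gamma_F)\le C+C\sum_{j:\ r\le2^{j-2},\ 2^{j+2}\le R}4^{-j}\area(F_j^*).
\end{equation}

Let $K_0$ be a large absolute constant. Define $\gamma_0=\gamma_E$ and $\gamma_{n+1}=\max(\gamma_0,\gamma_{E_n})$, where
$$E_n=\Big\{z:1\le y\le|t|/8,\ \int_{|\tau-t|\le|t|/2}\frac{\gamma_n(\tau)}{|z-\tau|^2}\,d\tau>K_0\Big\}.$$
The sequence $(\gamma_n)$ is non-decreasing. By (\ref{tent}), $I(\gamma_0)\le CK(1+m(R)-m(r))$. If $z\in(E_n)_j^*$, then the integral of $\gamma_n(\tau)/|z-\tau|^2$ over $2^{j-2}\le|\tau|\le2^{j+2}$ exceeds $4K_0/9$. Lemma \ref{weak} and (\ref{tent}) therefore give
$$I(\gamma_{n+1})\le I(\gamma_0)+C+CK_0^{-1}I(\gamma_n).$$
We fix $K_0$ so that $CK_0^{-1}\le1/2$, and put $\gamma=\max(1,\lim\gamma_n)$. Then $\gamma$ is $1$-Lipschitz, $1\le\gamma(t)\le\max(1,|t|/4)$, and
\begin{equation}\label{I}
I(\gamma)\le CK(1+m(R)-m(r))\qquad(1\le r<R).
\end{equation}
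A point with $y\ge\gamma(t)$ belongs neither to $E$ nor to any $E_n$. It follows that
\begin{equation}\label{marc}
\int_{|\tau|\le2|z|}\frac{\gamma(\tau)}{|z-\tau|^2}\,d\tau\le C\qquad(y\ge\gamma(t)).
\end{equation}
Indeed, if $y\le|t|/8$, the part $|\tau-t|\le|t|/2$ contributes at most $K_0+\pi$. In all remaining cases, $|z-\tau|\ge|z|/9$ and $\gamma(\tau)\le|z|$.

{\it Step 2: smoothing $\varphi$ at the scale $\gamma$.} Take a Whitney partition of unity $(\chi_j)$ with bounded overlap, where $\chi_j\ge0$ is supported in $|t-t_j|\le\gamma(t_j)/2$ and $|\chi_j^{(p)}|\le C\gamma(t_j)^{-p}$ for $p=1,2$. Set
$$\varphi_1=\sum_j\big(\varphi(t_j)+\eta\gamma(t_j)\big)\chi_j,\qquad L=\varphi_1-\varphi .$$
Then $0\le L\le3\eta\gamma$, $|\varphi_1'|\le C\eta$ and $|\varphi_1''|\le C\eta/\gamma$. An integration by parts shows that
$$s_1(z)=s(z)-\frac1\pi\int_\R L(\tau)\Big(\re\frac1{(z-\tau)^2}-\frac{{\bf 1}_{|\tau|>1}}{\tau^2}\Big)d\tau$$
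is a conjugate function of $\varphi_1'$. Let $m_L(R)=\frac1\pi\int_{1<|\tau|<R}L(\tau)\tau^{-2}d\tau$, and note that $m_L(2R)-m_L(R)\le C\eta$. We split the last integral at $|\tau|=2|z|$. In the outer part the kernel is $O(|z|/|\tau|^3)$, and in the inner part we use (\ref{marc}). This gives
$$s_1(z)=s(z)+m_L(|z|)+O(\eta)\qquad(y\ge\gamma(t)).$$
For $y\le\gamma(t)$, we have
$$|\nabla s_1(z)|\le\frac1\pi\int\frac{|\varphi_1'(\tau)-\varphi_1'(t)|}{|z-\tau|^2}\,d\tau\le\frac{C\eta}{\gamma(t)}\log\frac{2\gamma(t)}y .$$
Thus, with $z^*=t+i\max(y,\gamma(t))$,
\begin{equation}\label{s1}
s_1(z)=s(z^*)+m_L(|z^*|)+O(\eta)\qquad(z\in\Pi).
\end{equation}

{\it Step 3: the radial correction.} Let $m_0=m-m_L$ on $[1,\infty)$, and $m_0=m_0(1)$ on $(0,1]$. If $C_0$ is large, (\ref{I}) gives $m_L(R)-m_L(r)\le\eps+m(R)-m(r)$. Hence
$$-\eps\le m_0(R)-m_0(r)\le\eps\log(R/r)\qquad(0<r<R).$$
Consequently the continuous function $m_1(r)=\sup_{\rho>0}\big(m_0(\rho)-\eps\rho^2/r^2\big)$ satisfies $|m_1-m_0|\le\eps$. As $y/|z|^2$ is harmonic, $ym_1(|z|)$ is subharmonic in $\Pi$.

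Let $h_1$ be the harmonic function attached to $\varphi_1$ and $s_1$, and put $u_0=h_1+ym_1(|z|)$ on $\overline\Pi$. Since $|z|\le|z^*|\le C\max(1,|z|)$, we get from (\ref{basic}) and (\ref{s1}) that
\begin{equation}\label{u0}
u_0(z)=-\varphi(t)-L(t)+y\big(s(z^*)+m(|z^*|)+O(\eps)\big).
\end{equation}
Let $u=u_0+C_1\eps y$, extended to $\C$ as an even function of $y$. As $z^*\notin E$, a large absolute $C_1$ ensures that $u(t+iy)\ge u(t)+\eps|y|$.

Consider a disc centered on $\R$, and the harmonic function $H$ in it with the same boundary values as $u$. Since $H$ is even in $y$, the last inequality shows that $u-H$ has no local maximum on $\R$. The maximum principle in the two half-discs gives $u\le H$. So $u$ is subharmonic on $\C$. Finally, $(a)$ and $(b)$ follow from (\ref{u0}), because $\gamma(0)=1$ and $0\le L(0)\le3\eta\le\eps$.
\end{proof}

\section{Local spectral properties of bilateral shifts with circular spectrum}

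We now let $\ell=\log\omega_n$ on $[n,n+1)$ and $\varphi(t)=\int_0^t\ell$, so that $\varphi(n)=\log\beta_n$. The function $\ell$ is bounded because $S$ is invertible. Let $s$ be given by (\ref{s}), and put
$$M_a(z)=-\varphi(t)+a|y|\qquad(z\in\C).$$

Since $S$ and $S^{-1}$ have spectral radius $1$, the averages of $\ell$ over long intervals tend to $0$ uniformly. So, given $\eta>0$, we can achieve $|\ell|\le\eta$ by averaging $\ell$, $\varphi$ and $s$ over the horizontal translations in a long interval. We call this {\it smoothing}. It changes $\varphi$ by a bounded function, and $s$ by a harmonic function which is at most $\const/y$ in modulus. In particular, the original function $s$ satisfies
\begin{equation}\label{slow}
y|\nabla s(z)|\to0\quad\text{as }y\to\infty,\text{ uniformly in }t.
\end{equation}

We call a number $a>0$ {\it admissible} if there are constants $r_0,K\ge1$ and a non-decreasing function $m$ on $[r_0,\infty)$ such that, for $r_0\le r<R$,
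\begin{gather}
0\le s(ir)+m(r)\le a,\label{A1}\\
\nu\big\{z\in A(r,R):s(z)+m(|z|)\notin[0,a]\big\}\le K\big(1+m(R)-m(r)\big).\label{A2}
\end{gather}
We associate with $S$ the following quantities, where $\inf\emptyset=\infty$ and $\sup\emptyset=-\infty$:
\begin{gather*}
\theta(S)=\inf\{a:a\text{ is admissible}\},\\
b^+=\inf\{b:\{s>b\}\text{ is short}\},\qquad b^-=\sup\{b:\{s<b\}\text{ is short}\}.
\end{gather*}
Smoothing does not change them.

\begin{lem}\label{cone}
As $z\to\infty$ in a cone $y\ge c|t|$, $c>0$, we have $b^-\le\liminf s\le\limsup s\le b^+$. If $s(iy)$ is bounded for $y\ge1$ and $\theta(S)<\infty$, then $b^\pm$ are finite and $\theta(S)=b^+-b^-$.
\end{lem}
\begin{proof}
Far out in a cone, the discs $D(z,y/2)$ have $\nu$-measure bounded below, and the oscillation of $s$ on them tends to $0$ by (\ref{slow}). This proves the first assertion. If $s(iy)$ is bounded and $a$ is admissible, then $m$ has a finite limit $m_\infty$ by (\ref{A1}). So (\ref{A2}) gives $-m_\infty\le b^-\le b^+\le a-m_\infty$. Conversely, the constant function $m=\eps-b^-$ shows that $b^+-b^-+2\eps$ is admissible.
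\end{proof}

\subsection{On spectral subspaces and entire functions}

\begin{lem}\label{entire}
Let $0\le a<a'<\pi$.
\begin{itemize}
\item[$(a)$] If $x\in\h_S(\Gamma_a)$, there is an entire $f$ with $f(n)=x_n$ and $|f|\le c_xe^{M_{a'}}$. If $\h_S(\Gamma_a)$ is closed, one can take $c_x=\const\cdot\|x\|$.
\item[$(b)$] If $f$ is entire and $\sum_n|f(n+z)|^2\beta_n^2\le\const\cdot e^{2a|y|}$ for $|t|\le1$, then $(f(n))_n\in\h_S(\Gamma_a)$.
\end{itemize}
\end{lem}
\begin{proof}
$(a)$ Let $F(z)=\frac{-1}{2\pi i}\oint\lambda^{-z}\widetilde x(\lambda)\,d\lambda$, where the contour surrounds $\Gamma_a$ inside the sector $|\arg\lambda|<a'$. Then $F$ is entire, $F(0)=x$ and $SF(z)=F(z-1)$. Hence its zeroth coordinate $f$ satisfies $F(z)_n=f(n+z)$. For $|t|\le1$, we have $\|F(z)\|\le\const\cdot e^{a'|y|}\max\|\widetilde x(\lambda)\|$, the maximum being taken over the contour. If $\h_S(\Gamma_a)$ is closed, this maximum is at most $\const\cdot\|x\|$ by $(R_2)$.

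$(b)$ The function $F(z)=(f(n+z))_n$ is $\h$-valued and analytic for $|t|<1$. The integral
$$X(\lambda)=\frac1{2i}\int_{\re z=1/2}F(z)\frac{(-\lambda)^{z-1}}{\sin\pi z}\,dz$$
is analytic in the sector $|\arg(-\lambda)|<\pi-a$. Since $SF(z)=F(z-1)$, the residue theorem in the strip $|t|<1/2$ gives $(S-\lambda)X(\lambda)=F(0)$.
\end{proof}

Fix $\Lambda=\|\ell\|_\infty+5$. Let $u\not\equiv-\infty$ be subharmonic on $\C$, with $u\le M_a+\const$ and $0\le a<\pi$. We put
$$u^\sharp(z)=\sup_{w\in\C}\big(u(z+w)-\Lambda|w|\big).$$
Since $M_a$ is $(\Lambda-1)$-Lipschitz, $u\le u^\sharp\le M_a+\const$. The function $u^\sharp$ is subharmonic and $\Lambda$-Lipschitz.

\begin{lem}\label{hor}
Let $u$ be as above, let $0<4\eps<\pi-a$, and let $z_0=t_0+iy_0\in\C$. There is an entire $f$ with $f(z_0)=e^{u^\sharp(z_0)}$ and
$$|f(z)|\le C_{\eps,\Lambda}\frac{e^{u^\sharp(z)+4\eps|y-y_0|}}{1+|z-z_0|}.$$
Its restriction to $\Z$ is a non-zero element of $\h_S(\Gamma_{a+4\eps})$.
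\end{lem}
\begin{proof}
Multiply the function given by $(R_4)$ by the fourth power of $\sin\eps(z-z_0)/(\eps(z-z_0))$. Then apply lemma \ref{entire}$(b)$ and $(R_3)$.
\end{proof}

\subsection{On the local spectra of bilateral weighted shifts}

\begin{thm}\label{main1}
Let $\sigma(S)=\T$ and $0\le a<\pi$. Then $\h_S(\Gamma_a)\ne\{0\}$ if $a>\theta(S)$, and $\h_S(\Gamma_a)=\{0\}$ if $a<\theta(S)$. In particular, $S$ has fat local spectra if and only if $\theta(S)\ge\pi$.
\end{thm}

The proof rests on two lemmas, which will be used again in the next subsection.

\begin{lem}\label{nec}
Let $0<\eps<1$, and suppose that, after smoothing, $|\ell|\le\eps$. Let $a>0$, and let $u\not\equiv-\infty$ be subharmonic on $\C$, with $u\le M_a+\const$ on $\C$ and $u\le-\varphi$ on $\R$. Then there is a subharmonic $U\ge u$, even in $y$ and non-decreasing in $|y|$, such that $V=h-U$ has the form (\ref{V}) in $\Pi$. With the notation of lemma \ref{radial},
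\begin{gather}
-C\eps\le s(ir)+m(r)\le a+C\eps\quad\text{for large }r,\label{N1}\\
-4\eps\le s(z)+m(|z|)\le a+3\eps\quad\text{if $y$ is large and }z\notin B_\eps.\label{N2}
\end{gather}
\end{lem}
\begin{proof}
Let $u\le M_a+N$ with $N\ge0$, and set
$$u_1(z)=\sup_{\tau\in\R}\big(\max\{u(z+\tau),u(\bar z+\tau)\}-2\eps|\tau|\big),\qquad U(z)=\max_{|v|\le|y|}u_1(t+iv).$$
The expression under the supremum tends to $-\infty$ with $|\tau|$, locally uniformly in $z$. So $u_1$ is subharmonic, and $U$ is upper semicontinuous. If $y_0>0$ and $U(t_0+iy_0)=u_1(t_0+iv_0)$ with $0\le v_0\le y_0$, then $u_1(z-iy_0+iv_0)$ is a minorant of $U$ near $t_0+iy_0$, with equality at that point. At real points, $u_1$ itself is such a minorant. Hence $U$ is subharmonic. It is $2\eps$-Lipschitz in $t$, it is at most $-\varphi$ on $\R$, and
\begin{equation}\label{U}
U(0)-2\eps|t|\le U(z)\le M_a(z)+N,\qquad U(0)>-\infty .
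\end{equation}

Let $\mu$ equal $\pi^{-1}y\Delta U$ on $\Pi$ and $\pi^{-1}V(t)\,dt$ on $\R$. By (\ref{U}) and Jensen's formula, $\mu\{|w|\le R\}=O(R^2)$. The difference between $V$ and the integral in (\ref{V}) is harmonic in $\Pi$ and has zero boundary values in $L^1_{\rm loc}$. The integral of its modulus against $\sin\alpha\,d\alpha$ on the semicircle $|z|=R$ is $O(R\log R)$. By reflection and Fourier expansion, it equals $cy$ for some $c$. This is the required form.

By (\ref{basic}), $h(z)=ys(iR)+O(\eps R)-\varphi(0)$ on $|z|=R$. Thus (\ref{mean}) and (\ref{U}) give (\ref{N1}). From (\ref{basic}), (\ref{U}) and the monotonicity of $U$, we also get
\begin{equation}\label{V12}
V(z)\ge y(s(z)-a-\eps)-N,\qquad V(z+iy)-V(z)\le y(s(z)+\eps).
\end{equation}
For $|z|\ge1$ and $z\notin B_\eps$, we have $V(z)\le y(\eps-m(|z|))$ and $V(z+iy)-V(z)\ge-y(m(|z|)+3\eps)$. Comparison with (\ref{V12}) proves (\ref{N2}) for $y\ge1+N/\eps$.
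\end{proof}

\begin{lem}\label{suf}
Let $a$ be admissible, and let $0<\eps<1/2$. There is a continuous subharmonic $u$ on $\C$ with $u\le-\varphi$ on $\R$ and $u\le M_{a+C\eps}+\const$. If $s(iy)$ is unbounded for $y\ge1$, there are such functions for which $\sup(u-M_\pi)$ is arbitrarily large.
\end{lem}
\begin{proof}
Enlarging $r_0$, we may assume by (\ref{slow}) that $y|\nabla s|\le\eps$ for $y\ge r_0$. Put
$$\bar m(r)=\inf_{r_0\le\rho\le r}\big(m(\rho)+\eps\log(r/\rho)\big).$$
This function is non-decreasing and $\eps$-Lipschitz in $\log r$, and it still satisfies (\ref{A1}). Hence $0\le m-\bar m\le a$. Almost everywhere on $\{\bar m<m\}$ we have $r\bar m'(r)=\eps$, so the part of this set in $(r,R)$ has logarithmic measure at most $(\bar m(R)-\bar m(r))/\eps$. Thus $\bar m$ satisfies (\ref{A2}) with a larger $K$, and we may assume that $m=\bar m$.

Now smooth, with $\eta$ a small absolute multiple of $\eps/K$, and denote the new conjugate function by $s'$. Enlarge $r_0$ again so that $|s'-s|\le\eps$ for $y\ge r_0/2$. Let
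$$E=\{z:r_0\le y\le|t|/8,\ s'(z)+m(|z|)\notin[-3\eps,a+3\eps]\}.$$
By (\ref{basic}), we have $s+m\notin[0,a]$ on $E^*$. If $y\ge\max(r_0,|t|/8)$, then $|s'(z)-s'(i|z|)|\le C\eta\le\eps$, so $s'+m\in[-3\eps,a+3\eps]$ by (\ref{A1}). We may therefore normalize at $ir_0$ and apply proposition \ref{build} to $s'$, $m+3\eps$ and $E$. The normalization multiplies $K$ by at most an absolute constant. Subtracting a fixed constant to undo the smoothing of $\varphi$, we obtain $u$.

If $s(iy)$ is unbounded, then $m(r)\to\infty$. Given $R_1>r_0$, replace $m$ in the last step by
$$\min\big(m+4,\ \max(m,m(R_1)+4)\big).$$
This function lies between $m$ and $m+4$. It equals $m+4$ up to $R_1$ and equals $m$ for large $r$. So proposition \ref{build} applies with the same $E$, and with $5K$ in place of $K$. Part $(b)$ gives the same upper bound as before. Part $(a)$ gives $u(iR_1)\ge(4-\eps)R_1-\const$, with a constant independent of $R_1$. Let $R_1\to\infty$.
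\end{proof}

\begin{proof}[Proof of theorem \ref{main1}]
If $a>\theta(S)$, lemmas \ref{suf} and \ref{hor} produce a non-zero element of $\h_S(\Gamma_a)$. Conversely, suppose that there is such an element, and let $\eps>0$ be small. By lemma \ref{entire}$(a)$, lemma \ref{nec} applies to $u=\log|f|-\const$, with $a+\eps$ in place of $a$. Since horizontal strips are short, (\ref{N1}), (\ref{N2}) and lemma \ref{radial} show that $a+C\eps$ is admissible for the smoothed conjugate function. Hence $\theta(S)\le a$. The last assertion follows from $(R_1)$.
\end{proof}

\begin{cor}\label{arcs}
Assume that $0<\theta(S)<\pi$. Every local spectrum other than $\emptyset$ and $\T$ is a finite union of disjoint closed arcs of length at least $2\theta(S)$. Every finite union of disjoint closed arcs of length greater than $2\theta(S)$ is a local spectrum.
\end{cor}
\begin{proof}
A component of a proper local spectrum lies in relatively open and closed subsets which are arbitrarily close to it. By $(R_2)$, these subsets are local spectra. Theorem \ref{main1} and $(R_1)$ then give the first assertion.

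For the second, it is enough to treat one arc $\Gamma$ and then to add vectors. By theorem \ref{main1}, the first assertion and $(R_2)$, some arc shorter than $\Gamma$ is a local spectrum. Rotating it, we see that $\h_S(\Gamma\setminus D)\ne\h_S(\Gamma)$ for every open disc $D$ which meets $\Gamma$. Both spaces are Fr\'echet spaces for locally uniform convergence of $\widetilde x$ off the set concerned, and the inclusion is continuous. By the open mapping theorem, the first is meagre in the second. Apply Baire's theorem to a countable base of discs.
\end{proof}

\subsection{When does a shift with circular spectrum satisfy Dunford's condition $(C)$?}

\begin{thm}\label{main2}
Let $\sigma(S)=\T$. If $\theta(S)\ge\pi$, then $S$ satisfies Dunford's condition $(C)$. If $\theta(S)<\pi$, then $S$ satisfies $(C)$ if and only if both of the following statements hold.
\begin{itemize}
\item[$(a)$] The function $s(iy)$ is bounded for $y\ge1$.
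\item[$(b)$] If $c>b^+-\pi$, and if $(z_n)$ is a sequence with $\im z_n\to\infty$ and $\sup_n\nu_{z_n}(\{s<c\})<\infty$, then $\limsup_ns(z_n)\le b^+$.
\end{itemize}
\end{thm}

By lemma \ref{cone}, $(a)$ makes $b^+$ finite. Condition $(b)$ says that, far from the real line, $s$ may rise above $b^+$ only at points from which the sets where $s$ is low have large measure. To prove the theorem, we first express $(C)$ as a Bernstein-type inequality.

\begin{prop}\label{bern}
The shift $S$ satisfies $(C)$ if and only if it has the following property.
\begin{itemize}
\item[$(B)$] For all $0<a<a'<\pi$, there is a constant $N_0$ such that $u\le M_{a'}+N_0$ for every subharmonic $u$ on $\C$ with $\sup(u-M_a)<\infty$ and $u\le-\varphi$ on $\R$.
\end{itemize}
\end{prop}
\begin{proof}
A proper closed subset of $\T$ is an intersection of closed arcs. By $(R_1)$, $(C)$ therefore means that $\h_S(\Gamma_a)$ is closed for $0\le a<\pi$.

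Assume $(C)$. Let $u\not\equiv-\infty$ be as in $(B)$, and write $a'=a+9\eps$. Put $N=\sup(u-M_{a'})$, which we may suppose positive, and $N_1=\sup_\R(u^\sharp+\varphi)$. Given $z_0$, take $f$ from lemma \ref{hor}. Its restriction to $\Z$ has norm at most $\const\cdot e^{N_1+4\eps|y_0|}$. By $(R_3)$, $f$ is the function of lemma \ref{entire}$(a)$ for the exponents $a+4\eps$ and $a+5\eps$. Evaluating at $z_0$, we get
\begin{equation}\label{NN}
N\le N_1+c_0,
\end{equation}
where $c_0\ge0$ does not depend on $u$.

Let $Y=c_0+1$ and $t\in\R$. For $|w|\ge Y$, we have $u(t+w)+\varphi(t)-\Lambda|w|\le N-Y$. The subharmonic function $w\mapsto u(t+w)+\varphi(t)-2\Lambda Y$ is at most $N$ in the disc $|w|\le2Y$, and is at most $0$ on its real diameter. By the two-constants theorem, it is at most $\kappa N$ for $|w|\le Y$, with an absolute $\kappa<1$. Thus $N_1\le\max(N-Y,\kappa N+2\Lambda Y)$. Together with (\ref{NN}), this bounds $N$ independently of $u$.

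Conversely, assume $(B)$, and let $0<a<a'<\pi$. We claim that every entire $f$ with $\sup|f|e^{-M_a}<\infty$ satisfies
\begin{equation}\label{sample}
|f|\le\const\cdot e^{M_{a'}}\sup_{n\in\Z}|f(n)|\beta_n,
\end{equation}
with a constant independent of $f$. By $(B)$, this is true with $\sup_\R|f|e^\varphi$ in place of the last factor. If the claim failed, there would be such functions $f_j$ with $\sup_\R|f_j|e^\varphi=1$ and $\sup_n|f_j(n)|\beta_n\to0$. Choose $n_j\in\Z$ so that $|f_j|e^\varphi\ge1/2$ somewhere on $[n_j,n_j+1]$. The functions $\beta_{n_j}f_j(n_j+z)$ are bounded by $\const\cdot e^{\Lambda|t|+a'|y|}$. A subsequence converges to a non-zero entire function which vanishes on $\Z$, contrary to $(R_3)$. This proves (\ref{sample}).

Now let $0\le a<\pi$, let $\eps>0$ be small, and let $x\in\h_S(\Gamma_a)$. Take $f$ from lemma \ref{entire}$(a)$ with the exponent $a+\eps$. Applying (\ref{sample}) to $f(z)\sin\eps(z-z_0)/(\eps(z-z_0))$ at the point $z_0$, we get
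$$|f(z_0)|^2e^{2\varphi(t_0)}\le\const\cdot e^{2(a+4\eps)|y_0|}\sum_n\frac{|x_n|^2\beta_n^2}{(1+|n-t_0|)^2}.$$
Summation over $z_0\in z+\Z$ gives
$$\sum_n|f(n+z)|^2\beta_n^2\le\const\cdot e^{2(a+4\eps)|y|}\|x\|^2\qquad(|t|\le1),$$
with a constant independent of $x$. By $(R_3)$, $f$ depends linearly on $x$. So these estimates extend to the closure of $\h_S(\Gamma_a)$. By lemma \ref{entire}$(b)$, this closure lies in $\h_S(\Gamma_{a+4\eps})$ for all small $\eps$, and hence in $\h_S(\Gamma_a)$.
\end{proof}

\begin{proof}[Proof of theorem \ref{main2}]
If $\theta(S)\ge\pi$, the local spectra are fat. So assume that $\theta(S)<\pi$. We use proposition \ref{bern}, and we note that smoothing does not affect $(B)$.

{\it Necessity.} If $(a)$ fails, then so does $(B)$, by lemma \ref{suf}. Suppose that $(a)$ holds and $(b)$ fails. Then there are $c$, $\delta>0$, $K\geq1$ and points $z_n=t_n+iy_n$ such that
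$$y_n\to\infty,\qquad s(z_n)\ge b^++\delta,\qquad\nu_{z_n}(\{s<c\})\le K-1,\qquad b^+-c+\delta<\pi.$$
The set $\{s<c\}$ is short, so $c\le b^+$. Let $\eps$ be a small absolute multiple of $\delta$. Smooth, with $\eta$ a small absolute multiple of $\eps/K$, and call the new conjugate function $s'$. Take $n$ so large that $|s'-s|\le\eps$ for $y\ge y_n/2$, and normalize at $z_n$.

Choose $R$ with $\nu\{s>b^++\eps,\ |z|>R\}\le1$. Let $E$ consist of the points with $1\le y\le|t|/8$ at which either $s'<c-2\eps$, or $s'>b^++3\eps$ and $|z|>2R$. By (\ref{basic}), $\nu(E^*)\le K$.

Next consider the cone $y\ge\max(1,|t|/8)$. If $s'(w)<c-2\eps$ at a point $w$ of this cone, then (\ref{basic}) gives $s<c$ on the part of the cone where $|w|\le|z|\le|w|e^{\eps/(C\eta)}$. That part has $\nu$-measure greater than $K$ by the choice of $\eta$, which is impossible. So $s'\ge c-2\eps$ in the cone. By lemma \ref{cone}, we also have $s'\le b^++3\eps$ in the cone for large $|z|$.

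Proposition \ref{build} thus applies with the constant function $m=2\eps-c$. In the original variable, it gives a subharmonic $u_n$ with $u_n\le-\varphi$ on $\R$ and
$$\sup(u_n-M_{b^+-c+C\eps})<\infty,\qquad u_n(z_n)+\varphi(t_n)\ge(b^+-c+\delta)y_n .$$
The smoothing does not depend on $n$. As $C\eps<\delta/2$ and $y_n\to\infty$, property $(B)$ fails for $a'=b^+-c+\delta/2$.

{\it Sufficiency.} Assume $(a)$ and $(b)$. Let $0<a<a'<\pi$, and take $\eps<1/10$ with $a+8\eps\le a'$. Smooth so that $|\ell|\le\eps$. From now on $s$ is the smoothed conjugate function, and $s_0$ is the original one. Let $u\not\equiv-\infty$ be as in $(B)$, and apply lemma \ref{nec}.

By $(a)$ and (\ref{N1}), $m$ has a finite limit $m_\infty$. Hence
$$v:=h+m_\infty y-U=\int k(\cdot,w)\,d\mu(w)\ge0,$$
and $B_\eps$ is short. By (\ref{N2}), $m_\infty\le a-b^++4\eps$. Therefore (\ref{basic}) gives
\begin{equation}\label{up}
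U(z)+\varphi(t)\le y\big(s(z)-b^++a+5\eps\big)-v(z).
\end{equation}
With $c=b^+-a-7\eps$, we also get from (\ref{V12}) that
\begin{equation}\label{drop}
v(z+iy)-v(z)\le-2\eps y\quad\text{on }\{s<c\}.
\end{equation}

We claim that there is $y_0$, independent of $u$, such that
\begin{equation}\label{claim}
y\ge y_0\ \text{ and }\ U(z)+\varphi(t)\ge0\quad\Longrightarrow\quad s(z)<b^++3\eps .
\end{equation}
Suppose that $U(z)+\varphi(t)\ge0$ and $s(z)\ge b^++3\eps$, with $y$ so large that $|s-s_0|\le\eps$ at all heights from $y$ on. By lemma \ref{cone}, there is $z'=t+iy'$ with $y'\ge y$ and $s(z')=b^++3\eps$. As $U$ is non-decreasing in $y$, (\ref{up}) gives $v(z')\le4y'$.

Normalize at $z'$. Then $v$ is the potential of a measure $\mu'$, and $\int|w+i|^{-2}d\mu'\le4$ by (\ref{k1}). So $v$ has the form (\ref{V}), with radial function $-\int q_R\,d\mu'\in[-C,0]$ for $R\ge1$. Since this function is non-positive, (\ref{drop}) shows that the points of $\{s<c\}$ of height at least $1$ lie in the set $B_{\eps/2}$ attached to $v$. By lemma \ref{radial}, they form a set of $\nu$-measure at most $C/\eps$. In the original variable, we have obtained
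$$s_0(z')\ge b^++2\eps,\qquad\nu_{z'}(\{s_0<c-\eps\})\le C/\eps+\pi .$$
As $c-\eps>b^+-\pi$, condition $(b)$ bounds $y'$ independently of $u$. This proves (\ref{claim}).

By (\ref{up}) and (\ref{claim}), $U\le M_{a'}$ for $y\ge y_0$. By monotonicity and symmetry, $u\le U\le M_{a'}+a'y_0$ on $\C$. This is $(B)$.
\end{proof}

\section{Examples and comments}

When the weights tend to $1$, even very slowly, both theorems reduce to statements about the sums $d_N$ of (\ref{dN}).

\begin{cor}\label{regular}
If $\log\omega_n=o(1/\log\log|n|)$ as $|n|\to\infty$, then
$$\theta(S)=\limsup_{p\to\infty}\ \sup_{q\ge p}\,(d_q-d_p).$$
If $\log\omega_n=o(1/\log|n|)$, then $S$ satisfies $(C)$ if and only if either $\theta(S)\ge\pi$ or $(d_N)$ is bounded.
\end{cor}
\begin{proof}
Since $\omega_n\to1$, we have $\sigma(S)=\T$, and (\ref{s}) gives $s(iy)=d_{\lfloor y\rfloor}+\const+o(1)$. Let $\Theta$ be the upper limit in the statement. As $m$ is non-decreasing, (\ref{A1}) shows that $\theta(S)\ge\Theta$.

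Put $\delta(R)=R^{-1/2}+\sup_{|\tau|\ge\sqrt R}|\ell(\tau)|$. For large $R=|z|$, the formula for $g'$ gives $y|\nabla s(z)|\le\const\cdot\delta(R)$. Integrating along the semicircle, we get
\begin{equation}\label{semi}
|s(z)-s(i|z|)|\le\const\cdot\delta(R)\log(2R/y).
\end{equation}
Under the first hypothesis, the part of the semicircle where the left side exceeds a given $\eps$ has angular measure $O((\log R)^{-2})$. These parts form a short set. If $\Theta<\infty$ and $r_0$ is large, the function $m(r)=\eps-\inf_{r_0\le\rho\le r}s(i\rho)$ therefore shows that $\Theta+3\eps$ is admissible.

Under the second hypothesis, (\ref{semi}) tends to $0$ uniformly for $y\ge1$. By lemma \ref{cone}, condition $(b)$ of theorem \ref{main2} is then automatic.
\end{proof}

The adjoint $S^*$ is unitarily equivalent to the shift with weights $\omega_{-n-1}$. So, under the first hypothesis, $S$ and $S^*$ both have fat local spectra exactly when $(d_N)$ has rises and falls of size at least $\pi-o(1)$ arbitrarily far out. For these weights, this gives the exact threshold for the phenomenon found in \cite{as}.

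\begin{exm}\label{three}
Let $p,q\ge0$ and $\lambda_n=\log\log\log n$. Define $\omega_n=1$ for $n<100$, and
$$\log\omega_n=\frac{\pi(p\cos\lambda_n-q)}{\log n\,\log\log n}\qquad(n\ge100).$$
Then $d_N=p\sin\lambda_N-q\lambda_N+\const+o(1)$, and corollary \ref{regular} applies.

If $p=0$ and $q=1$, then $\theta(S)=0$ and $(d_N)$ is unbounded. So $S$ fails $(C)$, which answers the question of \cite{bo} in the negative.

If $0<p<\pi/2$ and $q=0$, then $\theta(S)=2p$ and $S$ satisfies $(C)$. Its local spectra are not fat, and yet no arc of length less than $4p$ carries a non-zero spectral subspace. In particular, $S$ is not decomposable. Its local spectra are described by corollary \ref{arcs}.
\end{exm}

\begin{thm}
There is an invertible Hilbert space operator $S$ which fails Dunford's condition $(C)$, while $S^n$ satisfies $(C)$ for every $n\ge2$.
\end{thm}
\begin{proof}
Take $p=4$ and $q=2$ in example \ref{three}. The largest rise of $4\sin\lambda-2\lambda$ occurs over $[-\pi/3,\pi/3]$, so
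$$\theta(S)=4\sqrt3-\frac{4\pi}3\in\Big(\frac\pi2,\pi\Big).$$
As $(d_N)$ is unbounded, $S$ fails $(C)$. By corollary \ref{arcs}, the local spectrum of any $x\ne0$ contains an arc of length greater than $\pi$. The local spectral mapping theorem (theorem 3.3.8 of \cite{ln}) gives $\sigma_{S^n}(x)=\{\lambda^n:\lambda\in\sigma_S(x)\}=\T$ for $n\ge2$. So $S^n$ has fat local spectra.
\end{proof}

For an invertible bilateral shift whose spectrum is not a circle, it is conjectured in subsection 4.2 of \cite{bo} that three statements are equivalent: the local spectra are fat; $(C)$ holds; and
\begin{equation}\label{radii}
\limsup_{n\to+\infty}\beta_n^{1/n}=r(S),\qquad\liminf_{n\to+\infty}\beta_{-n}^{-1/n}=\frac1{r(S^{-1})},
\end{equation}
where $r(\cdot)$ is the spectral radius. The next example shows that this is false.

\begin{exm}\label{annulus}
For a small $\delta>0$, let $\ell(\tau)=\delta\sin\log\log(3+\tau^2)$, $\varphi(t)=\int_0^t\ell$ and $\beta_n=e^{\varphi(n)}$. The function $\ell$ is even, and $\tau\ell'(\tau)\to0$. Hence $\sigma(S)=\{e^{-\delta}\le|\lambda|\le e^\delta\}$, and (\ref{radii}) holds. Integration by parts in (\ref{s}) gives
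$$s(z)=-\frac1\pi\int_0^\infty\ell'(\tau)\log\Big|\frac{z+\tau}{z-\tau}\Big|\,d\tau.$$
Since $|\tau\ell'(\tau)|\le2\delta$, we get $|s|\le C\delta$. So, for a suitable absolute $C_1$, the even extension of $h+C_1\delta y$ is subharmonic on $\C$ and is at most $M_{C\delta}$.

The proofs of lemmas \ref{entire}$(b)$ and \ref{hor} use $\sigma(S)=\T$ only to pass from a sector to an arc. They therefore produce a non-zero vector whose local spectrum misses a sector around the negative real axis. Thus $S$ does not have fat local spectra.
\end{exm}

Together with the criteria of \cite{bo}, theorem \ref{main2} decides $(C)$ for every bilateral shift for which $\beta_n^{1/n}$ and $\beta_{-n}^{-1/n}$ converge. The last example suggests that the conjugate function also matters in the remaining case.

\begin{ques}
Which bilateral weighted shifts satisfy $(C)$ when the spectrum has interior points and one of these two sequences diverges?
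\end{ques}

\end{document}
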